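\documentclass[aps,prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Long}{\mathbb{L}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Weighted Transverse Traceless Tensors and Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfeiffer and York showed that the lapse-weighted transverse traceless part of
the extrinsic curvature vanishes in stationary spacetimes. We prove a converse
for rotating isolated systems. If this tensor and the velocity of the mean
curvature vanish, with their first three time derivatives, on one vacuum slice
asymptotic to Kerr with nonzero mass and angular momentum, then the lapse and
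shift define a Killing vector. One value of a slicing parameter is excluded.
No completeness or inner boundary condition is required.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we show that the weighted decomposition of Pfeiffer and York
\cite{PY} characterizes stationary rotating spacetimes. Their decomposition
makes the extrinsic curvature form of the initial value problem agree with the
conformal thin sandwich form \cite{York} (see also \cite{Maxwell}), and its
transverse traceless (TT) part vanishes when the spacetime is stationary. This
suggests that the TT part carries the dynamics, but leaves open whether a
spacetime can evolve while it stays zero. We prove that a rotating isolated
system with fixed mean curvature cannot. We know of no earlier converse of this
kind.

Earlier criteria for stationarity use other information. The Killing initial
data equations \cite{Moncrief,BC} require the velocities of all components of
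the metric and the extrinsic curvature to vanish. Dain's invariant
\cite{Dain,VKW} measures the failure of those equations through a fourth-order
elliptic problem. The theorems of Bi\v{c}\'ak, Scholtz and Tod \cite{BST} and
of Alexakis and Schlue \cite{AS} assume time periodicity or the absence of
radiation at null infinity. Our hypothesis involves only the two thin sandwich
velocities, to finite order on one slice.

The linearized statement about the Schwarzschild solution is false, so the
proof must use the nonlinear terms. We show that every time-dependent multipole
couples to the mass or to the angular momentum in a way that no shift can
absorb. Couplings of this type were found at low multipole order in the search
for conformally flat slices of stationary spacetimes \cite{GP,VK}. Here we need
them to all orders. They yield a quantitative result as well: the fall-off of
the two velocities bounds the fall-off of all time dependence.

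Finally, a Carleman estimate carries stationarity from infinity to the whole
slice. The plan of proving stationarity to infinite order and then using unique
continuation is that of \cite{AS}, although our equations are elliptic.

\section{Thin Sandwich Velocities}

Consider a smooth vacuum metric
\begin{equation}
-N^2dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad N>0,
\end{equation}
near the slice $t=0$. The slice $\M$ is a connected three-manifold, not
necessarily complete.\footnote{Signs are those of \cite{PY}. All quantities are
physical, so we omit over-bars. A dot denotes $\partial_t$, a superscript
$\circ$ the traceless part, and $\odot$ the symmetrized product with weight
$\frac12$. The operators $\Delta_0$, $\dv_0$, $\Long_0$ are those of the flat
metric.} Write $K^i{}_j=A^i{}_j+\frac13\tau\delta^i_j$ with $A$ traceless. We
keep one index of every traceless tensor up and one down. In this position
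\begin{equation}
(\Long Y)^i{}_j=\nabla^iY_j+\nabla_jY^i-\tfrac23\delta^i_j\dv Y
\end{equation}
depends only on the conformal class of $g$. The relation
$\dot g=-2NK+\Lie_\beta g$ splits into
\begin{equation}\label{eq:u}
\dot g=2\phi g+u,\qquad u=\Long\beta-2NA,\qquad 3\phi=\dv\beta-N\tau .
\end{equation}
The velocities prescribed in the extended thin sandwich equations are $u$ and
$\dot\tau$.

The decomposition of \cite{PY} is
\begin{equation}\label{eq:split}
A=A_{TT}+(2N)^{-1}\Long B,\qquad \dv A_{TT}=0 .
\end{equation}
It depends on boundary conditions, and any choice is allowed here. With the
shift $\beta=B$ we have $u=-2NA_{TT}$, so statements about $u$ include
statements about $A_{TT}$.

Let $\M$ contain an end $\{r=|x|>r_0\}\subset\mathbb R^3$. We write $f=O_\mu$ if
$|\partial^af|\le C_a r^{-\mu-|a|}$ at $t=0$ for every spatial multi-index $a$.
For some $0<\eps<1$ we assume
\begin{equation}\label{eq:falloff}
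\begin{gathered}
g=\Big(1+\frac{M}{2r}\Big)^4\delta+O_{2+\eps},\qquad
N=\frac{2r-M}{2r+M}+O_{2+\eps},\qquad \beta=\beta_0+O_{2+\eps},\\
\beta_0=2J\times\nabla\frac1r+c\,\nabla\frac1r,\qquad
\partial_t^j(g,N,\beta)=O_{2+\eps}\quad(j=1,2,3).
\end{gathered}
\end{equation}
This is the form of the Kerr metric with mass $M$ and angular momentum $J$. The
terms of order $r^{-3}$ and beyond, and their time dependence, are free. The
constant $c$ belongs to the slicing, since it changes under
$t\to t+\mathrm{const}/r$. It vanishes for Boyer-Lindquist slices. Except where
stated otherwise,
\begin{equation}\label{eq:generic}
M\neq0,\qquad J\neq0,\qquad 7c^2\neq18|J|^2 .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\em Assume (\ref{eq:falloff}) and
(\ref{eq:generic}). If $\partial_t^ju=0$ and $\partial_t^{j+1}\tau=0$ on $\M$
for $j=0,1,2,3$, then $\dot g$, $\dot K$, $\dot N$ and $\dot\beta$ vanish
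everywhere on $\M$.}

\medskip\noindent{\bf Theorem 2.} {\em Assume (\ref{eq:falloff}) and
(\ref{eq:generic}), and let $n\ge6$ be an integer. If $\partial_t^ju$ and
$\partial_t^{j+1}\tau$ are $O_{n+\eps}$ for $j=0,1,2,3$, then}
\begin{equation}
\dot g,\ \dot K=O_{n-3+\eps},\qquad \dot\beta=O_{n-4+\eps},\qquad
\dot N=O_{n-5+\eps}.
\end{equation}

We prove Theorem 2 first, and deduce Theorem 1 in Section \ref{sec:uc}.

\section{Time Derivatives of the Einstein Equations}

The vacuum equations are
\begin{gather}
R=\tr A^2-\tfrac23\tau^2,\qquad \dv A=\tfrac23d\tau,\label{eq:constraints}\\
\Delta N=N(\tr A^2+\tfrac13\tau^2)+\beta\cdot\nabla\tau-\dot\tau,
\label{eq:lapse}\\
\dot A=\Lie_\beta A+N\tau A+W,\qquad W=(N\Ric-\nabla^2N)^\circ ,\label{eq:evol}
\end{gather}
where $\nabla^2$ is the Hessian.

Call a term {\em negligible} if it is linear in $\partial_t^ju$,
$\partial_t^{j+1}\tau$ ($j\le3$) and their spatial derivatives, with
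coefficients that are $O_0$. We write $\simeq$ for equality up to such terms.
Up to these terms $g$ changes only conformally. Hence $\partial_t$ commutes with
$\Long$, and
\begin{equation}\label{eq:variations}
\partial_t\Ric\simeq-\nabla^2\phi-g\Delta\phi,\qquad
\partial_t\nabla^2f\simeq\nabla^2\dot f-2\,d\phi\odot df
 +g\,\nabla\phi\cdot\nabla f .
\end{equation}
Differentiating (\ref{eq:constraints}), (\ref{eq:lapse}) and the last equation
of (\ref{eq:u}) gives
\begin{align}
2\Delta\phi&\simeq-R\phi-\tr(A\dot A),\label{eq:dham}\\
\Delta\dot N&\simeq2\phi\Delta N-\nabla\phi\cdot\nabla N
 +\dot N(\tr A^2+\tfrac13\tau^2)+2N\tr(A\dot A)+\dot\beta\cdot\nabla\tau,
 \label{eq:dlapse}\\
\dv\dot A&\simeq-3A\nabla\phi,\label{eq:dmom}\\
3\dot\phi&\simeq\dv\dot\beta+3\beta\cdot\nabla\phi-\tau\dot N .\label{eq:dphi}
\end{align}
The omitted terms stay negligible under two more time derivatives.

These equations alone allow arbitrary multipoles. The restriction comes from
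(\ref{eq:evol}), which together with (\ref{eq:u}) gives
\begin{equation}\label{eq:first}
\tfrac12\Long\dot\beta\simeq\dot NA+N\Lie_\beta A+N^2\tau A+NW .
\end{equation}
From (\ref{eq:variations}), using $N\Ric^\circ=W+(\nabla^2N)^\circ$, we find
\begin{equation}
\partial_t(NW)\simeq2(\dot N-N\phi)W+\big[\dot N\nabla^2N-N\nabla^2\dot N
 -N^2\nabla^2\phi+2N\,dN\odot d\phi\big]^\circ .
\end{equation}
The Hessians can be moved into a longitudinal term by the identity
$\frac12\Long(f\nabla h)=(f\nabla^2h+df\odot dh)^\circ$. The time derivative of
(\ref{eq:first}) then becomes
\begin{equation}\label{eq:key}
\Long Z\simeq2S,
\end{equation}
where
\begin{align}
Z&=\ddot\beta+N\nabla\dot N-\dot N\nabla N+N^2\nabla\phi,\\
S&=\ddot NA+\dot N\dot A+\partial_t(N\Lie_\beta A+N^2\tau A)
 +2(\dot N-N\phi)W+4N(dN\odot d\phi)^\circ .\label{eq:S}
\end{align}
The omitted terms contain at most two time derivatives of $u$, so
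$\Long\dot Z\simeq2\dot S$ also holds. Thus {\em both $S$ and $\dot S$ must be
longitudinal}. Each term of $S$ is at least quadratic in the deviation from flat
space.

\section{Coupling to Mass and Angular Momentum}\label{sec:coupling}

In this section space is flat. Let $\Pi=1-\xi\otimes\xi/|\xi|^2$. The expression
\begin{equation}
\T(\xi)S=|\xi|^4\big(\Pi S\Pi-\tfrac12\Pi\tr(\Pi S)\big)
\end{equation}
is polynomial in $\xi$. The differential operator $\T(\partial)$ annihilates
pure traces and all tensors $\Long_0Y$. We write $S\equiv S'$ if
$\T(\partial)(S-S')=0$.

Put $A_0=\frac12\Long_0\beta_0$ and $U=-M/r$. The leading part of (\ref{eq:S})
will have the form
\begin{equation}\label{eq:E}
E(s,p,X)=sA_0+4(dU\odot dp)^\circ+\Lie_XA_0+\tfrac12\Lie_{\beta_0}\Long_0X .
\end{equation}

\medskip\noindent{\bf Lemma.} {\em Let $k\ge2$. Let $s$ and $p$ be harmonic
functions, homogeneous of degree $-k-1$. Let $X$ be a harmonic divergence-free
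vector field, homogeneous of degree $-k$, with $X=0$ if $k\le3$. If
$E(s,p,X)\equiv0$, then $s$, $p$ and $X$ vanish. The same conclusion holds if
$k=4$, $X=-\nabla q$ with $q$ homogeneous, and
$E(s,p,X)+\frac32q\,\Long_0X\equiv0$.}
\medskip

We begin the proof by simplifying the Lie derivatives. For a divergence-free
field $Y$, split the matrix $G_Y=(\partial_jY^i)$ into its symmetric and
antisymmetric parts $\kappa$ and $\Omega$. Then
\[
\Lie_Y\kappa=Y\cdot\nabla\kappa+[\kappa,\Omega],\qquad
Y\cdot\nabla\kappa=\mathrm{sym}\,\nabla(Y\cdot\nabla Y)-\kappa^2-\Omega^2 .
\]
Since $G_YG_Y^T=\kappa^2-\Omega^2-[\kappa,\Omega]$ and
$4\Omega^2\equiv\curl Y\otimes\curl Y$, it follows that
$\Lie_Y\kappa\equiv-\partial_aY\otimes\partial_aY-\frac12\curl Y\otimes\curl Y$.
Polarization gives
\begin{equation}\label{eq:Esimple}
E\equiv sA_0+4\,dU\odot dp-2\,\partial_a\beta_0\odot\partial_aX
 -\curl\beta_0\odot\curl X .
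\end{equation}

Each factor here has the form $\Phi(\partial)r^{-1}$ with a polynomial symbol
$\Phi(\xi)$, of which only the values on the complex cone $\xi\cdot\xi=0$
matter. The symbols of $s$ and $p$ are harmonic polynomials $\Sigma$ and $P$ of
degree $k$. Put $\ell=k-1$. On the cone, a vector polynomial of degree $\ell$ is
a sum $\xi F+\xi\times\nabla G+\nabla H$, with $F,G,H$ harmonic of degrees
$\ell-1,\ell,\ell+1$. For the symbol of $X$, the condition $\dv X=0$ removes
$H$. So the symbols are
\begin{equation}
X:\ \xi F+\xi\times\nabla G,\qquad \curl X:\ \ell G\xi,\qquad
\beta_0:\ 2J\times\xi+c\,\xi,\qquad \curl\beta_0:\ -2(J\cdot\xi)\xi .
\end{equation}

Choose a right-handed orthonormal frame $(e_1,e_2,e_3)$, and put
\[
e=e_1\cos\theta+e_2\sin\theta,\qquad e'=\partial_\theta e,\qquad
\xi_\pm=e_3\pm ie,\qquad z=e^{-i\theta},\qquad v=e+ie'=z(e_1+ie_2).
\]
The Appendix shows that a sum of products of such factors equals
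$\Theta(\partial)r^{-2}$. The value $\Theta(2e_3)$ is obtained by evaluating one
factor at $\xi_+$ and the other at $\xi_-$, and averaging over $\theta$. It also
shows that $E\equiv0$ implies $\T(\xi)\Theta(\xi)=0$. In particular, the
contraction of $\Theta(2e_3)$ with $e_1+ie_2$ on both indices vanishes. So we
may contract (\ref{eq:Esimple}) twice with $v$, evaluate the background at
$\xi_+$ and $(s,p,X)$ at $\xi_-$, and set the coefficient of $z^2$ to zero.

For a harmonic polynomial $H$ of degree $d$, write
$H(\xi_-)=\sum_{|\mu|\le d}H_\mu z^\mu$. In particular, $J_{-1},J_0,J_1$ denote
the coefficients of $J\cdot\xi_-$. We have
\[
\xi_+\cdot\xi_-=2,\qquad v\cdot\xi_\pm=\pm i,\qquad
\xi_\pm\times v=e'\mp\xi_\pm,\qquad e'=\mp i\,\partial_\theta\xi_\pm ,
\]
and therefore
\begin{equation}
\begin{aligned}
v\cdot\beta_0&=ic-2J_0+4J_1z,&
v\cdot\curl\beta_0&=-2i(J_0-J_1z-J_{-1}z^{-1}),\\
v\cdot X&=-\textstyle\sum_\mu[iF_\mu+(\ell+\mu)G_\mu]z^\mu,&\qquad
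v\cdot\curl X&=-i\ell\textstyle\sum_\mu G_\mu z^\mu .
\end{aligned}
\end{equation}
The condition, which must hold in every frame, is\footnote{As a check, take
$c=s=0$, $X=\beta_0$ and $p=Q(3\cos^2\vartheta-1)/r^3$. This is the variation of
a stationary axisymmetric field when $|J|^2$ and the mass quadrupole $Q$ are
rescaled together. Equation (\ref{eq:obstruction}) becomes $15|J|^2+MQ=0$. This
is Valiente Kroon's condition for conformal flatness at leading order
\cite{VK}.}
\begin{equation}\label{eq:obstruction}
\begin{aligned}
0={}&-2i(J_0\Sigma_2-2J_1\Sigma_1)-c\Sigma_2-4MP_2
 -8i(J_0F_2-2J_1F_1)-4cF_2+4ic(\ell+2)G_2\\
&-2\big[-(7\ell+8)J_1G_1+(3\ell+8)J_0G_2+\ell J_{-1}G_3\big].
\end{aligned}
\end{equation}

We now separate this equation by spin. Identify $H$ with the binary form
$\sum_\mu H_\mu\zeta^{d+\mu}\eta^{d-\mu}$. A rotation of the frame acts on
$(\zeta,\eta)$ by $SU(2)$. The product of $J$ and $H$ has the irreducible parts
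\[
[J,H]_0=JH,\qquad [J,H]_1=\tfrac12(J_\zeta H_\eta-J_\eta H_\zeta),\qquad
[J,H]_2=\tfrac12(J_{\zeta\zeta}H_{\eta\eta}-2J_{\zeta\eta}H_{\zeta\eta}
 +J_{\eta\eta}H_{\zeta\zeta}),
\]
of spins $d+1$, $d$ and $d-1$. Their $\mu=2$ coefficients are the scalar
products of $(J_1H_1,J_0H_2,J_{-1}H_3)$ with
\[
t_0=(1,1,1),\qquad t_1=(d-1,\,-2,\,-d-3),\qquad
t_2=\big((d-1)(d-2),\,4-d^2,\,(d+2)(d+3)\big).
\]
The combinations that occur in (\ref{eq:obstruction}) are
\[
(-2,1,0)=-\sum_\nu a_\nu(d)\,t_\nu,\qquad
(-7d-8,\,3d+8,\,d)=-\sum_\nu b_\nu(d)\,t_\nu ,
\]
with the {\em positive} coefficients
\begin{equation}
\begin{aligned}
a_0&=\frac{3(d+3)}{(d+1)(2d+1)},& a_1&=\frac{d+4}{d(d+1)},&
a_2&=\frac{2}{d(2d+1)},\\
b_0&=\frac{3(3d^2+11d+16)}{(d+1)(2d+1)},\quad&
b_1&=\frac{4(d^2+4d+6)}{d(d+1)},\quad& b_2&=\frac{6(d+2)}{d(2d+1)}.
\end{aligned}
\end{equation}
As a function of the frame, the $\mu=2$ coefficient of a form of spin $L$ is a
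matrix element of the spin $L$ representation. For $L\ge2$ it vanishes
identically only if the form does. Matrix elements of different spins are
orthogonal. Hence (\ref{eq:obstruction}) gives one equation for each $L\ge2$.

Spin $k+1$ gives $J\Sigma=0$, so $\Sigma=0$. Now let $k\ge4$, and abbreviate
$a_\nu=a_\nu(\ell-1)$ and $b_\nu=b_\nu(\ell)$. Spins $\ell$ and $\ell-1$ give
\begin{align}
4ia_0JF+b_1[J,G]_1+2ic(\ell+2)G&=0,\label{eq:spinl}\\
4ia_1[J,F]_1-2cF+b_2[J,G]_2&=0 .
\end{align}
If $\ell\ge4$, spin $\ell-2$ also gives $[J,F]_2=0$.

Take $e_3$ along the angular momentum, so that its form is $|J|\zeta\eta$, and
put $\gamma=c/|J|$. For each $|m|\le\ell$ we obtain
\begin{equation}\label{eq:system}
\begin{aligned}
4ia_0F_m+[2i\gamma(\ell+2)-mb_1]G_m&=0,\\
(4ima_1+2\gamma)F_m+b_2(\ell^2-m^2)G_m&=0 ,
\end{aligned}
\end{equation}
where $F_{\pm\ell}=0$. The determinant is
\begin{equation}
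2\gamma m\,[b_1+4(\ell+2)a_1]
+4i\,[a_0b_2(\ell^2-m^2)+a_1b_1m^2-(\ell+2)\gamma^2].
\end{equation}
Its real part is nonzero if $\gamma m\ne0$, and its imaginary part is positive
if $\gamma=0$. Only $m=0$ remains. For $\ell\ge4$, the equation $[J,F]_2=0$
gives $F_0=0$, and then (\ref{eq:system}) gives $G_0=0$. For $\ell=3$ we have
$a_0=1$ and $b_2=10/7$, so the determinant is $4i(90/7-5\gamma^2)$. This is
nonzero by (\ref{eq:generic}).

Thus $X=0$ for every $k$. Spin $k$ now gives $MP=0$, which proves the first
assertion.

In the second assertion $G=0$, and the added term is quadratic in the spin $2$
polynomial $F$. It contains only the spins $0$, $2$ and $4$. Spin $5$ still
gives $\Sigma=0$, and spin $3$ still gives (\ref{eq:spinl}), so $F=0$. The added
term then vanishes, and $P=0$ follows as before. The Lemma is proved.

\section{Decay of the Time Dependence}

We now prove Theorem 2. Negligible terms are $O_{n+\eps}$. We use two standard
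facts.
\begin{enumerate}
\item[(a)] Let $\mathcal P$ be $\Delta_0$ or $\dv_0\Long_0$, and let $m\ge1$ be
an integer. If $f=O_{m-1+\eps}$ and $\mathcal Pf=O_{m+2+\eps}$, then
$f=f_m+O_{m+\eps}$, where $f_m$ is homogeneous of degree $-m$ and
$\mathcal Pf_m=0$. This is the multipole expansion. One cuts $f$ off inside the
end, writes it as the convolution of its source with the fundamental solution,
and expands the kernel to order $m-1$.

\item[(b)] If $Y=O_\mu$ and $\Long Y=O_{\nu+1}$ with $\mu,\nu>0$, then
$Y=O_\nu$. Indeed, the third derivatives of $Y$ are constant linear combinations
of the second derivatives of $\Long_0Y=\Long Y+O_{\mu+2}$. Integration from
infinity gives $Y=O_{\min(\nu,\mu+1)}$, and one repeats the argument.
\end{enumerate}

First we collect some preliminary bounds. By (\ref{eq:u}) and
(\ref{eq:falloff}), $A=A_0+O_{3+\eps}$, and $\tau$ tends to zero. Since
$\dv_0A_0=0$, the momentum constraint gives $\tau=O_{3+\eps}$. Hence $R$,
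$\Delta N$, $\Lie_\beta A$ and $N\tau A$ are $O_6$, as are their first two time
derivatives.

The tensor $W$ vanishes for the Schwarzschild metric and lapse, so $W$, $\dot W$
and $\ddot W$ are $O_{4+\eps}$. Equation (\ref{eq:evol}), followed by
(\ref{eq:u}) and (b), gives
\begin{equation}\label{eq:prelim1}
\partial_t^jA=O_{4+\eps},\qquad \partial_t^j\beta=O_{3+\eps}\qquad(j=1,2,3).
\end{equation}
Equation (\ref{eq:dlapse}) gives $\Delta_0\dot N=O_{5+\eps}$. By (a),
\begin{equation}\label{eq:prelim2}
\dot N=q_*+O_{3+\eps}
\end{equation}
with $q_*$ harmonic of degree $-3$.

We argue by induction on the statement
\begin{equation}
\Hk_k:\qquad \dot\beta,\ddot\beta,\dddot\beta=O_{k-1+\eps},\qquad
\dot N=O_{k-2+\eps},\qquad
\phi,\dot\phi,\ddot\phi,\ddot N,\dddot N=O_{k+\eps}.
\end{equation}
The fall-off conditions imply $\Hk_2$. Assume $\Hk_k$ with $2\le k\le n-4$, so
that negligible terms are $O_{k+4+\eps}$. Differentiating
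$A\simeq\Long\beta/2N$ gives
\begin{equation}\label{eq:Adot}
\partial_t^jA=\tfrac12\Long_0\partial_t^j\beta+O_{k+1+\eps}=O_{k+\eps}
\qquad(j=1,2,3).
\end{equation}

The right sides of (\ref{eq:dham})--(\ref{eq:dmom}) and their first two time
derivatives are therefore $O_{k+3+\eps}$. So are the terms that arise when
$\partial_t$ acts on the operators on the left. Replacing these operators by the
flat ones costs terms that decay one power faster than the left side. Hence
\begin{gather*}
\Delta_0(\phi,\dot\phi,\ddot\phi,\ddot N,\dddot N)=O_{k+3+\eps},\qquad
\Delta_0\dot N=O_{k+1+\eps},\qquad
\dv_0\Long_0\partial_t^j\beta=O_{k+2+\eps}.
\end{gather*}
By (a) there are homogeneous leading terms:
\begin{equation}\label{eq:leading}
\begin{aligned}
\partial_t^j\beta&=X_j+O_{k+\eps},&\qquad
\partial_t^{j-1}\phi&=p_j+O_{k+1+\eps}&&(j=1,2,3),\\
\dot N&=q+O_{k-1+\eps},&
\partial_t^{j+1}N&=s_j+O_{k+1+\eps}&&(j=1,2).
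\end{aligned}
\end{equation}
The functions $p_j$ and $s_j$ are harmonic of degree $-k-1$, and $q$ is harmonic
of degree $1-k$. The fields $X_j$ have degree $-k$ and solve
$\Delta_0X_j+\frac13\nabla\dv_0X_j=0$. To obtain $\Hk_{k+1}$ we must show that
all of them vanish.

By (\ref{eq:prelim1}) and (\ref{eq:prelim2}), the $X_j$ and $q$ vanish if
$k\le3$. Also $q_*=q$ if $k=4$, and $q_*=0$ if $k\ge5$. Equation
(\ref{eq:dphi}) and its time derivative give
\begin{equation}\label{eq:pX}
3p_2=\dv_0X_1,\qquad 3p_3=\dv_0X_2 .
\end{equation}

Next insert (\ref{eq:leading}) into (\ref{eq:S}), using $W=\dot A+O_6$ and
$\dot W=\ddot A+O_6$. Three kinds of products are $O_{k+4+\eps}$ and can be
dropped:
\begin{itemize}
\item $\dot N$, $\ddot N$ or $\dddot N$ times a quantity that is $O_6$;
\item $\tau$ times $\dot A$ or $\ddot A$;
\item $\Lie_{\dot\beta}\dot A$, $d\dot N\odot d\phi$, and $\phi$, $\dot\phi$ or
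$\ddot N$ times a quantity that is $O_{4+\eps}$.
\end{itemize}
The remaining terms containing $\dot N$ are $3\dot N\dot A$ in $S$ and
$3\dot N\ddot A$ in $\dot S$. We obtain
\begin{equation}\label{eq:Slead}
\partial_t^{j-1}S=E(s_j,p_j,X_j)+\tfrac32q_*\Long_0X_j+O_{k+4+\eps}
\qquad(j=1,2).
\end{equation}

In particular $S$ and $\dot S$ are $O_{k+4}$. By (\ref{eq:key}) and (b), $Z$ and
$\dot Z$ are $O_{k+3}$. On the other hand $Z=X_2+\nabla q+O_{k+\eps}$ and
$\dot Z=X_3+O_{k+\eps}$. Hence
\begin{equation}
X_2=-\nabla q,\qquad X_3=0 .
\end{equation}
Moreover $\Long_0\partial_t^{j-1}Z=2\partial_t^{j-1}S+O_{k+4+\eps}$. Applying
$\T(\partial)$ and keeping the homogeneous leading part gives
\begin{equation}
E(s_j,p_j,X_j)+\tfrac32q_*\Long_0X_j\equiv0\qquad(j=1,2).
\end{equation}

The last term can be nonzero only for $k=4$. The Lemma applies for $j=2$ and
gives $s_2=p_2=q=0$ and $X_2=0$. By (\ref{eq:pX}), $p_3=0$ and $X_1$ is
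divergence-free, hence harmonic. The last term is now absent for $j=1$, and the
Lemma gives $s_1=p_1=0$ and $X_1=0$.

This proves $\Hk_{k+1}$. The induction ends at $\Hk_{n-3}$, which together with
(\ref{eq:u}) and (\ref{eq:Adot}) is Theorem 2.

\section{Unique Continuation}\label{sec:uc}

Under the hypotheses of Theorem 1, Theorem 2 holds for every $n$. Thus
$h=(\phi,\dot N)$ and $Y=\dot\beta$ decay faster than any power of $r$, with all
derivatives. On $\M$, Eqs.~(\ref{eq:dham})--(\ref{eq:dmom}) are exact, and
$\Long Y=2N\dot A+2\dot NA$. This is a homogeneous linear system for $(h,Y)$. We
show that a solution which vanishes to infinite order, at infinity or at a
point, vanishes nearby.

As is usual for the Lam\'e system \cite{AM}, we add $D=\dv Y$ to the unknowns.
Equation (\ref{eq:dmom}) and its divergence read
\begin{equation}
\nabla^j\nabla_jY+\tfrac13\nabla D+\Ric Y=V,\qquad
\tfrac43\Delta D+2\dv(\Ric Y)=\dv V,
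\end{equation}
where $V=2\dot A\nabla N-6NA\nabla\phi+2\dv(\dot NA)$. By (\ref{eq:dmom}),
$\dv V$ contains no second derivatives of $Y$.

At infinity put $\lambda=r$, $\rho=1/r$ and $y=x/r^2$. At a point of $\M$, take
coordinates $y$ centered there with $g_{ij}(0)=\delta_{ij}$, and put
$\lambda=\rho=|y|$. Let $|f|_m=\sum_{i\le m}\lambda^i|\partial^if|$, where
$\partial$ is $\partial_x$ in the first case and $\partial_y$ in the second. In
both cases, with $\Delta$ acting on the components of $Y$ as scalars,
\begin{equation}\label{eq:ineq}
\begin{aligned}
\lambda^2|\Delta h|&\le C\rho\,(|h|_1+|Y|_1),\\
\lambda^2|\Delta Y|&\le C\rho\,(|h|_1+|Y|_1)+C\lambda|D|_1,\\
\lambda^3|\Delta D|&\le C\rho\,(|h|_2+|Y|_1).
\end{aligned}
\end{equation}

We use the following Carleman estimate \cite{EV,NRT}. Let $a^{ij}$ be symmetric,
uniformly elliptic and Lipschitz in a ball, with $a^{ij}(0)=\delta^{ij}$. There
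is an increasing radial weight $w$, comparable to $|y|$, with
$|\partial w|+|y||\partial^2w|\le C$, such that
\begin{equation}\label{eq:carleman}
\int\big(\alpha^3w^{-1-2\alpha}f^2+\alpha w^{1-2\alpha}|\partial f|^2\big)d^3y
\le C\int w^{2-2\alpha}\big|\partial_i(a^{ij}\partial_jf)\big|^2d^3y
\end{equation}
for all large $\alpha$ and all $f\in W^{2,2}$ supported in the punctured ball.
Applying the $W^{2,2}$ elliptic estimate to $w^{3/2-\alpha}f$ shows that
$\alpha^{-1}\int w^{3-2\alpha}|\partial^2f|^2$ may be added on the left.

At a point we apply this to the Laplacian of $g$. At infinity we apply it to the
function $rf$ and the metric $\hat g=r^{-4}g$, which is Lipschitz in $y$. Here
$\Delta_{\hat g}(rf)=r^5(\Delta f+O_3f)$, and the last term is absorbed for
large $\alpha$. A fixed shift of $\alpha$ inserts any power of $\rho$. With
$\|f\|^2=\int w^{-2\alpha}f^2d^3y$, we obtain in both cases, for each fixed
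$\sigma$,
\begin{equation}\label{eq:carleman2}
\alpha\big\|\rho^{\sigma+1/2}|f|_1\big\|^2
+\alpha^{-1}\big\|\rho^{\sigma+1/2}|f|_2\big\|^2
\le C\big\|\rho^\sigma\lambda^2\Delta f\big\|^2 .
\end{equation}
By approximation this also holds for functions that vanish to infinite order at
$y=0$.

Multiply $h$, $Y$ and $D$ by a cutoff equal to one for $\rho\le\rho_0$. Apply
(\ref{eq:carleman2}) to $h$ and $Y$ with $\sigma=0$, and to $D$ with
$\rho^\sigma=\lambda\rho^{-1/2}$. Define, with norms taken over $\rho\le\rho_0$,
\[
I_1=\big\|\rho^{1/2}(|h|_1+|Y|_1)\big\|^2,\qquad
I_2=\big\|\rho^{1/2}|h|_2\big\|^2,\qquad I_3=\big\|\lambda|D|_1\big\|^2 .
\]
The region $\rho>\rho_0$ contributes at most a constant times
$b=w(\rho_0)^{-2\alpha}$. Hence (\ref{eq:ineq}) gives
\begin{equation}
\alpha I_1\le C(I_1+I_3+b),\qquad I_2\le C\alpha(I_1+b),\qquad
\alpha I_3\le C(I_1+I_2+b).
\end{equation}
The last two inequalities give $I_3\le C(I_1+b)$. The first then gives
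$I_1\le Cb/\alpha$ for large $\alpha$. Since $w^{-2\alpha}\ge b$ for
$\rho\le\rho_0$, letting $\alpha\to\infty$ shows that $h$ and $Y$ vanish there.

The set of points at which $(h,Y)$ vanishes to infinite order is therefore
nonempty and open. It is also closed, so it is all of $\M$. Then
$\dot g=2\phi g=0$ and $\dot A=0$. Together with $\dot\tau=0$ this gives
$\dot K=0$, and Theorem 1 is proved.

\section{Stationary Spacetimes}

Theorem 1 has several consequences.
\begin{enumerate}
\item The equations $\dot g=\dot K=0$ say that $(N,\beta)$ are Killing initial
data. The development of $\M$ therefore has a Killing vector equal to
$\partial_t$ on $\M$ \cite{Moncrief,BC}, and it is timelike near infinity. If
the hypotheses hold for an interval of time, the metric is independent of $t$ on
that interval.

\item A stationary asymptotically flat vacuum end with $M\ne0$ agrees with Kerr
to the order required in (\ref{eq:falloff}), with $c=0$ \cite{BS}. There
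$A_{TT}$ and $\dot\tau$ vanish for the Killing lapse and shift \cite{PY}. The
implication of \cite{PY} thus becomes an equivalence: {\em an asymptotically
flat vacuum end with nonzero mass and angular momentum is stationary if and only
if it has a foliation obeying (\ref{eq:falloff}), with $c=0$ and $\beta=B$, on
which $A_{TT}$ and $\dot\tau$ vanish.}

\item We assumed nothing about inner boundaries or the causal character of
$\partial_t$. The conclusion holds up to the surface of any matter, inside
ergoregions, and across horizons. Outside a neighborhood of infinity, the proof
uses only $u=\dot u=0$ and $\dot\tau=\ddot\tau=0$.

\item The conformally flat and waveless approximations
\cite{Isenberg,WM,SUF} set $u=0$ on maximal slices. Suppose that such a metric
obeys (\ref{eq:falloff}) and (\ref{eq:generic}) and solves all the vacuum
equations in an exterior region for any interval of time. Then it is stationary
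there.
\end{enumerate}

Two examples show the role of the hypotheses. The time-dependent maximal slicing
of the Schwarzschild spacetime \cite{Estabrook} has $u=\dot\tau=0$ in isotropic
coordinates, although $\partial_t$ is not a Killing vector. There $J=0$, and $c$
varies with time, which (\ref{eq:falloff}) excludes.

For the second example, use the Schwarzschild radius $\varrho$ and put
$f=1-2M/\varrho$. For $\ell\ge3$, let $H$ be the decaying solution of
$fH''=[\ell(\ell+1)\varrho^{-2}-4M\varrho^{-3}]H$. Substitution shows that
\begin{equation}
h_0=tH,\qquad h_1=\frac{\varrho^2H'-2\varrho H}{(\ell-1)(\ell+2)f}
\end{equation}
solve the odd-parity perturbation equations in Regge-Wheeler gauge \cite{RW}.
The perturbed spatial metric is independent of $t$, and the slices stay maximal.
Yet a current multipole grows linearly in time. So the linearization of
Theorem 1 fails at $J=0$.

\section{Conclusion}

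For a rotating isolated system, the lapse-weighted TT part of the extrinsic
curvature and the velocity of the mean curvature detect every departure from
stationarity. They do so within three time derivatives on one slice. Near
infinity they control the velocities of the metric and of the extrinsic
curvature, with a loss of at most three powers of $r$.

We have not settled the nonlinear problem for $J=0$, or for slices with nonzero
linear momentum. The condition $7c^2\ne18|J|^2$ is used for a single
axisymmetric mode, and we do not know whether it can be removed. We also do not
know whether fewer time derivatives suffice.

\appendix*
\section{Products of Multipoles}

For real $\xi\ne0$, let $e$ run over the unit circle orthogonal to $\xi$, and
put $\xi_\pm=\frac12(\xi\pm i|\xi|e)$. Angle brackets denote the average over a
circle. For polynomials $\Phi$ and $\Psi$ we claim that
\begin{equation}\label{eq:product}
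\big(\Phi(\partial)r^{-1}\big)\big(\Psi(\partial)r^{-1}\big)
=\Theta(\partial)r^{-2},\qquad
\Theta(\xi)=\big\langle\Phi(\xi_+)\Psi(\xi_-)\big\rangle ,
\end{equation}
and that $\Theta$ is a polynomial. This is a position-space form of the one-loop
two-point integral in three dimensions, and the proof uses Feynman's
parametrization.

Let $a$ and $b$ be small vectors, and put $m=(a+b)/2$ and $d=(a-b)/2$. Then
\begin{equation}
\frac{1}{|x+a|\,|x+b|}
=\Big\langle\frac{1}{|x+m+d\cos\theta|^2+|d|^2\sin^2\theta}\Big\rangle .
\end{equation}
The function $(r^2+y^2)^{-1}$ is harmonic in the four variables $(x,y)$ and even
in $y$. Its Taylor series in $y$ is therefore $\cos(y\sqrt{\Delta_0})\,r^{-2}$.
As a power series in $a$ and $b$, the right side is thus an operator acting on
$r^{-2}$, with symbol
\begin{equation}
\exp(m\cdot\xi)\,
\big\langle\exp(d\cdot\xi\cos\theta+i|d||\xi|\sin\theta)\big\rangle .
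\end{equation}
The average of $\exp(\alpha_1\cos\theta+\alpha_2\sin\theta)$ is a power series
in $\alpha_1^2+\alpha_2^2$, which here equals $-|d\times\xi|^2$. The same value
occurs in $\langle\exp(i|\xi|\,d\cdot e)\rangle$. The symbol therefore equals
$\langle\exp(a\cdot\xi_++b\cdot\xi_-)\rangle$. Comparing Taylor coefficients in
$a$ and $b$ proves (\ref{eq:product}).

Finally, no nonzero homogeneous polynomial in $\partial$ annihilates $r^{-2}$
for $r>0$. Such a polynomial is a sum of terms $|\xi|^{2j}H(\xi)$, with harmonic
polynomials $H$ of distinct degrees $L$, and
\begin{equation}
H(\partial)\Delta_0^jr^{-2}
=(2j)!\,(-2)^L(j+1)(j+2)\cdots(j+L)\,H(x)\,r^{-2-2j-2L}.
\end{equation}
These functions are linearly independent. Hence
$\T(\partial)\Theta(\partial)r^{-2}=0$ implies $\T(\xi)\Theta(\xi)=0$, as used
in Section \ref{sec:coupling}.

\end{document}
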